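\documentclass[12pt]{article}
\usepackage{amsmath}
\def\beq{\begin{equation}} \def\eeq{\end{equation}}
\def\as{\alpha_s} \def\vb{\bar v} \def\ep{\varepsilon}

\begin{document}

\title{Charge-weighted photon + jet photoproduction as a means to isolate
the gluon distributions of the photon and the proton}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that weighting $\gamma\,p\to\gamma$ + jet + X events with the
electric charge of the jet removes the backgrounds to the gluon in the
photon, which kinematic cuts can only reduce. The gluon and the sea of the
proton cancel to all orders. With smooth cone isolation, the resolved cross
section is entirely gluon initiated at leading order, for any cuts. For
nearly coplanar events we derive the NLO cross section in closed form. The
quarks in the photon then enter through a single term, of strength at most
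$\as/3\pi$. The ratio to the direct peak gives the gluon distribution point
by point in $x$, almost independently of the proton structure. Together
with a rapidity asymmetry, the same weight isolates the gluon in the proton.
\end{abstract}

\section{Introduction}

The photoproduction of an isolated photon and a jet has been measured at
HERA~\cite{hera} and is known at next-to-leading order (NLO)~\cite{fgh}.
It has long been seen as a probe of the gluon in the photon,
$g^\gamma$~\cite{bks}, and the prospect of the Electron-Ion Collider has
revived interest in this distribution. Two new NLO determinations exist.
One~\cite{valo} uses $F_2^\gamma$, to which the gluon contributes only
beyond leading order (LO). The other~\cite{plg} uses jet data, to which
quarks and gluons contribute at the same order. Both rely on an ansatz
with few parameters.

The possibility of enriching photon + jet samples in initial gluons was
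examined by Fontannaz and Heinrich~\cite{fh}. With their preferred cuts,
$g^\gamma$ accounts for almost 40\% of the NLO cross section, or the gluon
in the proton, $g^p$, for 56\%. They also stressed that such fractions
depend on the scales and on the scheme. Later proposals use the inner
structure of the jet. Chu et al.~\cite{chu} simulated flavour tagging by
leading hadrons in dijet photoproduction. Caletti et al.~\cite{caletti}
raised the gluon fraction of $Z$ + jet events at the LHC from about 85\%
to about 95\% by selecting quark jets. In our reaction, however, a quark
jet does not reveal which beam supplied the gluon.

In this paper we shall use a symmetry to cancel the backgrounds. The
photon is an eigenstate of charge conjugation, while the proton is not.
A jet which comes from a gluon, or from a quark of the photon, is therefore
neutral on average. At LO a net charge can only come from a valence quark
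of the proton, which must have scattered on a gluon or on the photon
itself.

The use of charge differences to select valence quarks is an old idea.
The closest precedent we know is due to Fontannaz and Schiff~\cite{fs},
who proposed differences of double inclusive cross sections to separate the
contributions to deep inelastic Compton scattering, notably the box
diagram. A charge excess opposite to prompt photons has been seen in $pp$
collisions~\cite{phenix}. The jet charge goes back to Field and
Feynman~\cite{ff}. Its QCD description was given in~\cite{jetcharge}, and
charge weights have been combined with back-to-back kinematics in deep
inelastic scattering~\cite{kang}. What is new here, as far as we know, is
the resulting isolation of $g^\gamma$, the NLO cross section (\ref{nlo}),
and the extraction formulae (\ref{ratio}) and (\ref{proton}) for the two
gluon distributions.

Section 2 defines the weighted cross section, derives its selection rules
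and calculates the NLO corrections. Section 3 applies them first to the
photon and then to the proton, and discusses the limitations of the method.
Section 4 contains our conclusions. All our results are analytic.

\section{Theoretical framework}

We work at leading twist, with massless quarks, at lowest order in $\alpha$
and in the $\overline{\rm MS}$ scheme. The energy $E^\gamma$ of the incoming
photon is fixed; $ep$ cross sections follow on folding with the photon flux.
The proton moves towards positive rapidity, $p_T$ is the transverse momentum
of the outgoing photon, and the jet is the hardest one in the opposite
azimuthal hemisphere. We use the variables called $x_{LL}$ in~\cite{fh},
together with an angular variable,
\beq
x_{p,\gamma}=\frac{p_T\,(e^{\pm\eta^\gamma}+e^{\pm\eta^{\rm jet}})}
{2E^{p,\gamma}}\;,\qquad
v=1-\vb=\frac{1}{1+e^{\eta^\gamma-\eta^{\rm jet}}}\;.
\label{kin}
\eeq
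The Born invariants are $\hat s=p_T^2/(v\vb)$, $\hat t=-\vb\hat s$ and
$\hat u=-v\hat s$. We write $\sigma$ for $d\sigma/dx_\gamma\,dx_p\,dv$,
which is understood to be integrated over bins. As recommended
in~\cite{fh}, the cut on $E_T^{\rm jet}$ lies below the cut on $p_T$.

\subsection*{Photon isolation}

Unless stated otherwise we use the smooth cone criterion~\cite{frixione}.
For every $r\le R$, the hadronic transverse energy within a distance $r$
of the photon in the $(\eta,\phi)$ plane must not exceed
\beq
E_{\max}(r)=\epsilon_\gamma\,p_T
\left(\frac{1-\cos r}{1-\cos R}\right)^{n},\qquad n>0\;.
\eeq
There is then no contribution from fragmentation into a photon.

\subsection{What kinematic cuts can achieve}

Let $F=\sum_q e_q^2(q+\bar q)$ for either beam, and let
$\langle q^\gamma\rangle=\sum_q e_q^2\,q^\gamma(q^p+\bar q^p)/F^p$, which
is a flavour average of the quark distributions in the photon. For
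$x_\gamma<1$ the LO cross section is
\beq
\sigma=\sigma_0\left[g^\gamma F^p\,T(v)+F^\gamma g^p\,T(\vb)
+\frac83\,\langle q^\gamma\rangle F^p\,\frac{v^2+\vb^2}{v\vb}\right],
\label{lo}
\eeq
with $\sigma_0=\pi\alpha\as/(3\hat s)$ and $T(v)=(1+v^2)/v$. The three
terms come from $g^\gamma q^p\to\gamma q$, $q^\gamma g^p\to\gamma q$ and
$q\bar q\to\gamma g$. Because
$3(v^2+\vb^2)-2\vb(1+v^2)=(1-2v)^2+2v^3>0$, the ratio of the third term to
the first exceeds $\frac{16}{9}\langle q^\gamma\rangle/g^\gamma$ at every
point. Whatever cuts are placed on $p_T$, $\eta^\gamma$ and
$\eta^{\rm jet}$, the share $f$ of the first term thus obeys
\beq
f\le\sup\;\frac{g^\gamma}{g^\gamma+\frac{16}{9}\langle q^\gamma\rangle}\;,
\label{cutbound}
\eeq
the supremum being taken over the accepted region. Such cuts cannot give a
pure sample, even where $g^p$ is negligible.

\subsection{The charge-weighted cross section}\label{sec:C}

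We give each event the weight
\beq
Q=\sum_{h\in{\rm jet}}e_h\left(p_T^h/E_T^{\rm jet}\right)^\kappa,
\qquad\kappa>0\;,
\eeq
where $e_h$ is the charge of hadron $h$, and call the weighted cross section
$\sigma_Q$. Since $Q$ is a sum over single hadrons, $\sigma_Q$ factorises
with ordinary fragmentation functions~\cite{jetcharge},
\beq
\sigma_Q=\sum_{a,b,c}f_a^\gamma\otimes f_b^p\otimes
\hat\sigma_{ab}^{\,c}\;Q_c\;,\qquad
Q_c=\sum_h e_h\int_0^1dz\,z^\kappa D_{h/c}(z,M_F)\;.
\label{fact}
\eeq
The sum over $a$ includes the direct photon. Charge conjugation gives
\beq
f^\gamma_{\bar a}=f^\gamma_a\;,\qquad
\hat\sigma_{\bar a\bar b}^{\,\bar c}=\hat\sigma_{ab}^{\,c}\;,\qquad
Q_{\bar c}=-Q_c\;,
\eeq
and in particular $Q_g=0$. We replace $(a,b,c)$ by $(\bar a,\bar b,\bar c)$
in (\ref{fact}) and average with the original expression:
\beq
\sigma_Q=\frac12\sum_{a,b,c}f_a^\gamma\otimes
\left(f_b^p-f_{\bar b}^p\right)\otimes\hat\sigma_{ab}^{\,c}\;Q_c\;.
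\label{valence}
\eeq
Hence the proton enters only through $q_v=q^p-\bar q^p$. This holds at
every order, for any cuts which ignore charges, and for fixed as well as
smooth isolation cones. All subprocesses initiated by $g^p$ disappear,
including the box $\gamma g\to\gamma g$.

At LO the annihilation term also disappears, because $Q_g=0$. Including the
direct process $\gamma q\to\gamma q$, we are left with
\beq
\sigma_Q=\sigma_0\,T(v)\left[g^\gamma(x_\gamma)\,W_2(x_p)
+\frac{6\alpha}{\as}\,\delta(1-x_\gamma)\,W_4(x_p)\right],\qquad
W_m=\sum_q e_q^m\,Q_q\,q_v\;.
\label{loQ}
\eeq
For $x_\gamma<1$ the share of $g^\gamma$ is 100\%, whatever the cuts and
the parton distributions.

Two consequences follow at NLO, again for arbitrary cuts. First, the quarks
of the photon contribute only through the tree processes with four quarks
and a photon. The other processes they initiate either involve $g^p$ or
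have only gluons as final state partons. Second, the collinear splitting
$\gamma\to q\bar q$ multiplies the weighted Born cross section of a quark
plus an antiquark from the photon, which is zero. The direct part of
$\sigma_Q$ therefore needs no counterterm on the photon leg. In contrast
to the unweighted case, the division into direct and resolved parts does
not depend on the photon factorisation scale at NLO, nor on the choice
between the $\overline{\rm MS}$ and DIS$_\gamma$ schemes.

\subsection{NLO corrections for nearly coplanar events}\label{sec:nlo}

To suppress the remaining quark contribution we require
\beq
p_{\rm out}=p_T\,|\sin(\phi^\gamma-\phi^{\rm jet})|<q_0\;,\qquad
\Lambda_{\rm QCD}\ll q_0\ll p_T\;.
\label{cut}
\eeq
Like (\ref{kin}), this does not involve $E_T^{\rm jet}$. We take a jet
radius of order one and, following~\cite{chien}, the winner-take-all
axis~\cite{wta}, which points along the harder of two merged particles.
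We neglect terms of relative order $\as^2$, and terms of relative order
$\as$ which vanish like a power of $q_0/p_T$. We work in $4-2\ep$
dimensions and set
\beq
\mu=M=M_F=2q_0\;,\qquad a=\frac{\as(M)}{2\pi}\;,\qquad
L_s=\ln\frac{\hat s}{M^2}\;,\quad
L_t=\ln\frac{-\hat t}{M^2}\;,\quad
L_u=\ln\frac{-\hat u}{M^2}\;.
\eeq
We treat the Born process $g\,q\to\gamma\,q$, and give all corrections
relative to it in units of $a$. The direct process follows by putting
$C_A=0$ and omitting the terms which belong to the gluon leg.

\subsection*{Real emission}

Let $k$ be the momentum of the additional parton and $k_n$ its component
normal to the Born scattering plane. If $k$ is hard and at wide angle,
(\ref{cut}) confines it to a slice of phase space of relative thickness
$q_0/p_T$. A quark close to the photon contributes, up to logarithms, of
order $p_T^{-1}\int(dr/r)\min\{E_{\max}(r),q_0/r\}$. Both contributions
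vanish like a power of $q_0/p_T$. Only soft gluons and partons collinear to
a beam or to the jet remain, and for these the matrix elements factorise.

For soft or beam-collinear emission the jet axis is the direction of the
hard parton, so that $p_{\rm out}=|k_n|$. If the outgoing parton splits into
fractions $z$ and $1-z$, the axis follows the harder one and
$p_{\rm out}=|k_n|/\max(z,1-z)$.

The azimuthal terms in the splittings which involve a Born gluon do not
contribute. They average to zero for $k_T<q_0$, so they have no pole and
can be evaluated in four dimensions. There they multiply the interference
of opposite gluon helicities. This vanishes, because in a non-zero
$q\bar qg\gamma$ tree amplitude the photon helicity fixes the gluon
helicity.

All transverse integrals are then of the form
\beq
\langle G\rangle=\frac{(M^2e^{\gamma_E})^\ep}{\pi^{1-\ep}}
\int\frac{d^{2-2\ep}k_T}{k_T^2}\;G\;\theta(q_0-|k_n|)\;.
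\label{measure}
\eeq
Integrating first over the components orthogonal to $k_n$, we find
\beq
\left\langle\Big(\frac{k_T^2}{M^2}\Big)^{\lambda}\right\rangle
=\frac{e^{\ep\gamma_E}\,\Gamma(\frac12-\lambda+\ep)}
{\sqrt\pi\;\Gamma(1-\lambda)}\,\frac{4^{\ep-\lambda}}{\lambda-\ep}
=\frac{1+\frac{\pi^2}{4}(\lambda-\ep)^2-\frac{\pi^2}{12}\lambda^2+\dots}
{\lambda-\ep}\;.
\eeq
The value and the derivative at $\lambda=0$ give, up to ${\cal O}(\ep)$,
\beq
\langle1\rangle=-\frac1\ep\;,\qquad
\left\langle\ln\frac{X}{k_T^2}\right\rangle
=\frac1{\ep^2}-\frac1\ep\ln\frac{X}{M^2}-\frac{\pi^2}{4}\;.
\label{basic}
\eeq

The soft radiation is a sum over pairs $(i,j)$ of coloured legs. The pairs
have invariants $|s_{ij}|=\hat s,\,-\hat u,\,-\hat t$ and colour factors
$c_{ij}=C_A/2,\,C_A/2,\,C_F-C_A/2$. In the frame where $p_i$ and $p_j$ are
back to back, the emission probability is $2c_{ij}\,dy$ times the measure in
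(\ref{measure}), $y$ being the gluon rapidity. The boost to this frame lies
in the Born plane and leaves $k_n$ unchanged, as was exploited
in~\cite{teec}. In the hemisphere of leg $i$ we have $|dy|=dz/(1-z)$ with
$1-z>k_T/\sqrt{|s_{ij}|}$, and up to power corrections
\beq
\frac{\theta\big(1-z-k_T/\sqrt{|s_{ij}|}\big)}{1-z}
=\frac1{(1-z)_+}+\frac12\,\delta(1-z)\ln\frac{|s_{ij}|}{k_T^2}\;.
\eeq
The $\delta$ terms of all hemispheres add up to
$\sum_{i<j}2c_{ij}\langle\ln(|s_{ij}|/k_T^2)\rangle$, which is
\beq
(2C_F+C_A)\left(\frac1{\ep^2}-\frac{\pi^2}4\right)
-\frac{2C_FL_t+C_A(L_s+L_u-L_t)}{\ep}\;.
\label{soft}
\eeq

Since $\sum_jc_{ij}$ is the Casimir of leg $i$, the plus distributions
combine with the rest of each collinear limit into the splitting functions
$\hat P_{ij}(z)+\ep P'_{ij}(z)$. Here $\hat P_{ij}$ is the usual kernel
without its term $\gamma_i\,\delta_{ij}\,\delta(1-z)$, where
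$\gamma_q=\frac32C_F$ and $\gamma_g=\frac{11}6C_A-\frac13n_f$, and
\beq
P'_{qq}=-C_F(1-z)\;,\quad P'_{gq}=-C_Fz\;,\quad
P'_{qg}=-z(1-z)\;,\quad P'_{gg}=0\;.
\eeq
For an incoming leg we multiply by $\langle1\rangle$ and add the
$\overline{\rm MS}$ counterterm. This leaves a pole $\gamma_i/\ep$ and the
convolution with $-P'_{ij}$, which amounts to the replacements
\begin{align}
g(x)&\to\tilde g(x)=g(x)+a\,C_F\int_x^1dz\;S(x/z)\;,\qquad
S=\sum_q(q+\bar q)\;,\label{gtilde}\\
q(x)&\to\tilde q(x)=q(x)+a\int_x^1\frac{dz}{z}\,(1-z)
\big[C_F\,q(x/z)+z\,g(x/z)\big]\;.\label{qtilde}
\end{align}
For the photon, $\tilde q$ contains in addition the point-like term
$(3\alpha/\pi)\,e_q^2\,x(1-x)$, the analogue of $-P'_{qg}$. A tilde on $F$
or $W_m$ will mean that it is built from $\tilde q$.

For the outgoing quark the rescaled cut turns $\langle1\rangle$ into
$-1/\ep+2\ln\max(z,1-z)$, and the weight is $z^\kappa Q_q$. After adding the
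counterterm of $Q_q$ we obtain $\gamma_q/\ep+C_F\,j_\kappa$, with
\beq
j_\kappa=\int_0^1dz\,z^\kappa
\left[1-z+2\,\frac{1+z^2}{1-z}\,\ln\max(z,1-z)\right].
\eeq
An unweighted quark jet gives $j_0=\frac72-\frac{\pi^2}3-3\ln2$. This is the
constant in the winner-take-all jet function of~\cite{gswz}, apart from the
soft term $-\pi^2/12$ included in its definition.

Finally we must remove the soft gluons which pass (\ref{cut}) but fail the
isolation. Let $\Delta$ and $\varphi$ be the rapidity and azimuth of the
gluon relative to the jet. In laboratory variables the three pairs radiate
with probability
$(C_Fw_F+C_Aw_A)\,d\Delta\,d\varphi\,dk_T/(\pi k_T)$, where
\beq
w_F=\frac{e^\Delta}{\cosh\Delta-\cos\varphi}\;,\qquad
w_A=1-\frac{\sinh\Delta}{\cosh\Delta-\cos\varphi}\;.
\eeq
Inside the cone the range $E_{\max}(r)<k_T<q_0/|\sin\varphi|$ is excluded.
This gives $-C_FI_F-C_AI_A$, with the finite geometrical integrals
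\beq
I_{F,A}=\frac1\pi\int_{r<R}d\Delta\,d\varphi\;w_{F,A}\,
\max\left\{0,\;\ln\frac{q_0}{|\sin\varphi|\,E_{\max}(r)}\right\}.
\eeq
They vanish for $q_0/(\epsilon_\gamma p_T)\to0$. We keep them because this
ratio is not small in practice.

\subsection*{Virtual corrections}

We take the one-loop correction to the $q\bar qg\gamma$ process from the
literature~\cite{virt}. Let $s_0$ be the invariant of the two quark legs,
$s_1$ and $s_2$ those of the gluon with each of them, and
$\ell_i=\ln(-s_i/M^2-i0)$. After renormalisation and minimal subtraction of
the infrared poles, the known result can be written as
\begin{align}
V={\rm Re}\,\Big\{&\Big(C_F-\frac{C_A}2\Big)\big(B-\ell_0^2\big)
+C_A\Big(\frac{7\pi^2}{12}-\ell_1\ell_2\Big)
+C_F\Big(\frac{\pi^2}6-7
+3\,\frac{s_2^2\ell_1+s_1^2\ell_2}{s_1^2+s_2^2}\Big)\Big\}\;,\nonumber\\
B=\;&\frac1{s_1^2+s_2^2}\sum_{i=1,2}\Big\{(s_0^2+s_i^2)
\big[(\ell_i-\ell_0)^2+\pi^2\big]+2s_1s_2\,(\ell_i-\ell_0)\Big\}\;.
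\label{virt}
\end{align}
In our channel $(s_0,s_1,s_2)=(\hat t,\hat s,\hat u)$, and ${\rm Re}\,B$
becomes
\beq
b(v)=\frac{(1+\vb^2)\ln^2\vb+(v^2+\vb^2)\big[\ln^2(v/\vb)+\pi^2\big]
-2v\ln(v/\vb^2)}{1+v^2}\;.
\eeq
The poles which accompany $V$ are
\beq
-\frac{2C_F+C_A}{\ep^2}
+\frac{2C_FL_t+C_A(L_s+L_u-L_t)-2\gamma_q-\gamma_g}{\ep}\;.
\eeq
They cancel those of (\ref{soft}) and the three poles $\gamma_i/\ep$, which
checks the real emission calculation. The sum of $V$, the finite part of
(\ref{soft}) and the isolation term is $C_FK_F+C_AK_A$, with
\begin{align}
K_F&=-L_t^2+3\,\frac{v^2L_s+L_u}{1+v^2}+b(v)-7-\frac{\pi^2}3-I_F\;,
\nonumber\\
K_A&=\frac12L_t^2-L_sL_u-\frac12\,b(v)+\frac{\pi^2}3-I_A\;.
\label{K}
\end{align}

\section{Analytic results}

\subsection{Isolating the gluon in the photon}

Every term which survives the cut (\ref{cut}) multiplies a Born cross
section, so we can go through the Born channels in turn. The corrections to
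$q^\gamma g^p\to\gamma q$ cancel between quarks and antiquarks, because
$\tilde q^\gamma$ is the same for both. In those to $q\bar q\to\gamma g$ the
jet consists of gluons, or of a collinear $q'\bar q'$ pair. The pair has the
weight $Q_{q'}[z^\kappa-(1-z)^\kappa]$, which is odd under
$z\leftrightarrow1-z$, while the splitting function and the cut are even.
Only the two channels of Section~\ref{sec:nlo} are left. Writing
$\sigma_Q=\sigma_Q^{\rm res}+\delta(1-x_\gamma)\,\sigma_Q^{\rm dir}$, we
arrive at
\begin{align}
\sigma_Q^{\rm res}&=\sigma_0\,T(v)\;\tilde g^\gamma(x_\gamma)\,
\tilde W_2(x_p)\,\big[1+a\,C_F(K_F+j_\kappa)+a\,C_AK_A\big]\;,\nonumber\\
\sigma_Q^{\rm dir}&=\frac{6\alpha}{\as}\,\sigma_0\,T(v)\;
\tilde W_4(x_p)\,\big[1+a\,C_F(K_F+j_\kappa)\big]\;.
\label{nlo}
\end{align}

\subsection*{Size of the quark contribution}

The gluon appears in (\ref{nlo}) only at the measured value of $x_\gamma$,
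with no convolution. The quarks of the photon appear only through the
integral in (\ref{gtilde}). Since $x\,S(x/z)=z\,yS(y)$ with $y=x/z$, and
$\int_x^1z\,dz\le\frac12$, this integral obeys
\beq
x\,\big|\tilde g(x)-g(x)\big|\le\frac{\as(M)}{3\pi}\,
\sup_{y\ge x}\,y\,|S(y)|\;.
\label{bound}
\eeq
As the term is already of order $\as$, $S$ may be taken at LO here. For
$\as=0.23$ the coefficient is 0.024. Wherever $xg^\gamma$ is at least as
large as the supremum in (\ref{bound}), the gluon thus makes up more than
97\% of $\tilde g^\gamma$, and so of $\sigma_Q^{\rm res}$ in (\ref{nlo}).
It makes up more than 95\% if it is half as large. Some admixture of order
$\as$ is to be expected in any observable, since $g^\gamma$ mixes with
$S^\gamma$ when $M$ is changed.

\subsection*{Normalisation to the direct peak}

The jet charges $Q_q$ are non-perturbative, but they occur in both lines of
(\ref{nlo}). Let us compare resolved and direct events at the same $p_T$,
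$\eta^\gamma$ and $\eta^{\rm jet}$, and thus at the same $x_p$, $v$ and
$\hat s$. The resolved events then come from photons whose energy is larger
by a factor $1/x_\gamma$, so that in $ep$ data the known flux has to be
divided out. The terms $K_F$ and $j_\kappa$ cancel, and
\beq
\tilde g^\gamma(x_\gamma,M)=\frac{6\alpha}{\rho\,\as(M)}\;
\frac{\sigma_Q^{\rm res}}{\sigma_Q^{\rm dir}}\;
\big[1-a\,C_AK_A\big]\;,\qquad \rho=\frac{\tilde W_2}{\tilde W_4}\;.
\label{ratio}
\eeq
The right-hand side must not depend on $x_p$ or $v$, which data can test.
If the small differences $s-\bar s$ and $c-\bar c$ are neglected,
\beq
\rho=\frac94\;\frac{1+\xi/4}{1+\xi/16}\;,\qquad
\xi=\frac{Q_d\,\tilde d_v}{Q_u\,\tilde u_v}\;.
\eeq
The proton structure and the fragmentation functions enter only through
$\xi$, and weakly so. As $\xi$ runs over the whole interval
$[-\frac12,0]$, $\rho$ moves from 2.03 to 2.25, and an error of 0.05 on
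$\xi$ changes $\rho$ by about 1\%. This dependence can be removed entirely.
On an isoscalar target $u_v=d_v$, and if only pions are counted in $Q$,
isospin symmetry gives $Q_d=-Q_u$. Then $\rho=9/5$, and (\ref{ratio})
contains no non-perturbative input other than $\as$.

\subsection*{Beyond NLO}

The following extension rests on an assumption. For hadronic boson + jet
production, Chien et al.~\cite{chien} derived that the Fourier transform of
the distribution in the signed $p_{\rm out}$ is, at leading power,
$\sum_{ijk}H_{ij\to Vk}\,B_i\,B_j\,J_k\,{\cal S}_{ijk}$, a product of hard,
beam, jet and soft functions. They found that Glauber exchange does not
spoil this form up to and including order $\as^3$. Assume that it also
holds for a photon beam, with $i=\gamma$ included.

Soft hadrons have a power suppressed weight, so $Q$ only replaces $J_k$ by
a weighted function $J_k^Q$, as in~\cite{kang}. Charge conjugation gives
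$J^Q_g=0$ and $J^Q_{\bar q}=-J^Q_q$. For $k=q$, flavour conservation allows
$(i,j)=(g,q)$, $(\gamma,q)$ or $(q,g)$. The last channel cancels against its
conjugate, since $B_{q/\gamma}=B_{\bar q/\gamma}$. The resolved part
reduces to
\beq
B_{g/\gamma}(x_\gamma)\sum_qH_{gq\to\gamma q}\,
\big[B_{q/p}-B_{\bar q/p}\big](x_p)\;J_q^Q\;{\cal S}_{gqq}\;,
\eeq
with the gluon polarisation indices contracted. At every order at which the
factorisation holds, the resolved photon therefore enters only through its
gluon beam function.

\subsection{Isolating the gluon in the proton}

The exchange $\eta^\gamma\leftrightarrow\eta^{\rm jet}$ at fixed $p_T$
leaves $x_\gamma$ and $x_p$ unchanged and sends $v$ to $\vb$. This provides
a second symmetry. With the cut (\ref{cut}) and $x_\gamma<1$,
Section~\ref{sec:nlo} gives for the unweighted NLO cross section
\begin{align}
\sigma(v)&=\sigma_0\big[\tilde g^\gamma\tilde F^p\,{\cal T}(v)
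+\tilde F^\gamma\tilde g^p\,{\cal T}(\vb)+A(v)\big]\;,\label{unw}\\
{\cal T}(v)&=T(v)\,\big[1+a\,C_F(K_F+j_0)+a\,C_AK_A\big]\;.\nonumber
\end{align}
The second term is the mirror image of the first, and $A$ collects all
terms which multiply the annihilation Born cross section.

We do not need $A$ explicitly, only that $A(v)=A(\vb)$. Its Born factor is
symmetric by (\ref{lo}). Its virtual correction is (\ref{virt}) with
$(s_1,s_2)=(\hat t,\hat u)$, which is symmetric. Its collinear terms do not
depend on $v$. The two beam--jet pairs have the same colour factor $C_A/2$,
so the soft and isolation terms are symmetric as well.

The first term of (\ref{unw}) is measured by $\sigma_Q$. By (\ref{nlo}) it
equals $\sigma_Q/\bar Q$, where
\beq
\bar Q(x_p)=\frac{\tilde W_2}{\tilde F^p}\,
\big[1+a\,C_F(j_\kappa-j_0)\big]
\eeq
is the mean jet charge in this channel. It is fixed by $Q_u$, $Q_d$ and
the distributions $\tilde q^p$, all of which can be taken from deep
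inelastic scattering. We subtract this term and antisymmetrise:
\beq
\Big[\sigma-\frac{\sigma_Q}{\bar Q}\Big](v)
-\Big[\sigma-\frac{\sigma_Q}{\bar Q}\Big](\vb)
=\sigma_0\;\tilde F^\gamma(x_\gamma)\;\tilde g^p(x_p)\;
\big[{\cal T}(\vb)-{\cal T}(v)\big]\;.
\label{proton}
\eeq
At LO the last bracket is $(v-\vb)(1-v\vb)/(v\vb)$, which vanishes only for
$\eta^\gamma=\eta^{\rm jet}$. The combination (\ref{proton}) is
proportional to $g^p$, up to a quark term which again obeys (\ref{bound}).
At LO its coefficient $F^\gamma$ is $F_2^\gamma/x_\gamma$. No cut is
needed to suppress the $g^\gamma q^p$ channel.

\subsection{Limitations}

The backgrounds cancel in the mean, but they still fluctuate. For $N$
events of which a share $f$ is initiated by $g^\gamma$, the relative
statistical error on $\sigma_Q$ is
$\langle Q^2\rangle^{1/2}/(f\bar Q\sqrt N)$. The forward cuts
of~\cite{fh} thus remain useful: they raise $f$ and select larger $x_p$,
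where the valence fraction is higher. As an illustration, take $f=0.4$ and
assume that $\langle Q^2\rangle^{1/2}/\bar Q$ lies between 3 and 5. A 10\%
measurement then needs about 6000 to 16000 events, or 0.6 to
1.6\,fb$^{-1}$ for a cross section of 10\,pb. This is somewhat more than a
single HERA experiment collected, so the method is mainly suited to a
high-luminosity collider.

The results of Section~\ref{sec:C} need no coplanarity cut. The closed
forms (\ref{nlo}), (\ref{ratio}) and (\ref{proton}), and the percentages
drawn from (\ref{bound}), hold at leading power in $q_0/p_T$. We have not
evaluated the power corrections, which can matter for $p_T$ near 10\,GeV.
At NLO they are finite integrals of tree matrix elements, and can be
obtained from a partonic generator such as that of~\cite{fgh} by weighting
each parton in the jet with $z^\kappa Q_c$. Charge exchanged between the jet
and the remnants during hadronisation is a further power correction, which
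we have not estimated either.

With a fixed isolation cone, (\ref{valence}) remains exact. However,
quark--quark scattering followed by fragmentation into the photon, with
$z>1/(1+\epsilon_\gamma)$, then adds a $q^\gamma$ term to (\ref{loQ}) which
has to be subtracted.

\section{Conclusions}

Kinematic cuts on $\gamma\,p\to\gamma$ + jet + X had been found to give
gluon fractions of about one half, and (\ref{cutbound}) shows that they
cannot give a pure $g^\gamma$ sample. We have shown that the jet charge
removes the gluon and the sea of the proton to all orders, and makes the
resolved cross section proportional to $g^\gamma$ at LO for any cuts.

For nearly coplanar events we obtained the NLO cross section in closed
form. The quark background is reduced to one known term, bounded by
(\ref{bound}). The ratio (\ref{ratio}) then determines the gluon in the
photon at each $x_\gamma$ without an ansatz for its shape, and the asymmetry
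(\ref{proton}) does the same for the gluon in the proton. The price is a
larger statistical error, and a numerical study of the power corrections
will be needed before these formulae are compared with data.

\end{document}
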